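# Supersolid Ground State of the Quantum Bosonic t-J Model in a Cubic Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-component hard-core bosons in a cubic lattice, described by the quantum bosonic t-J model. We prove that the ground state is a supersolid when the hopping is small and the holes repel each other through a suitable finite-range potential. Checkerboard order then coexists with Bose-Einstein condensation of both species, uniformly in the volume and on an open set of couplings. The superfluid is carried by holes that move through the crystal by a sixth-order process. We also show that with nearest-neighbor interactions alone, mean-field theory has no supersolid on any open region of the grand-canonical phase diagram.

## I. Introduction

Two species of bosons in a deep optical lattice, with strong on-site repulsion, are described by the bosonic t-J model. At unit filling and large Ising exchange they form a checkerboard, which is an antiferromagnet (AF) of the pseudo-spin. A basic question is whether doping this crystal produces a supersolid (SS), in which it coexists with a superfluid (SF) [1].

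Ichinose, Ishima, Kobayashi and Kuno [2] reported a SS induced by a nearest-neighbor (NN) attraction between the species. Their evidence was a Monte-Carlo simulation in which the operators are replaced by classical CP¹ variables. Later work found a SS in Gross-Pitaevskii theory and in effective models, including ones with dipolar forces [3]. Quantum Monte-Carlo simulations of the two-dimensional model found none [4]. We know of no proof of a SS in the quantum model.

On the rigorous side, the usual reflection-positivity argument [5] does not apply to doped holes. Condensation without that tool was recently proved for the dilute hard-sphere gas [6]. There the particles move in empty space. Here a hole disturbs the crystal at every step, and the crystal itself must be shown to survive.

In this paper we prove that the full quantum model has a SS ground state. The result concerns zero temperature. Its price is a repulsion between holes, consisting of a hard core and a weak tail of large but finite range.

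Several ideas are borrowed:

- The motion of the hole is that found by Trugman [7].
- The two-copy comparison along random routes, the cancellation of normalizations and the normalized insertion of particles follow Ref. [6], which builds on Refs. [8].
- Quantum Peierls arguments appear in Refs. [9].
- Joint tail bounds from the ground-state equation appear in Refs. [6, 10].

We prove all the versions that we need. The new work is to carry this scheme through for dressed holes in a fluctuating crystal.

The paper is organized as follows. Sec. II treats mean-field theory and states the theorem. Sec. III solves the one-hole problem. Sec. IV proves the checkerboard order and two energy inequalities. Sec. V shows that most regions contain many well-behaved world lines. Sec. VI proves the SF order, and Sec. VII concludes.

## II. Model Hamiltonian and main result

### A. Nearest-neighbor interactions in mean-field theory

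Each site has three states $s\in\{0,a,b\}$. Allow arbitrary NN density interactions and chemical potentials, collected in a symmetric matrix $E_{ss'}$, and interchange amplitudes $t_{ss'}=t_{s's}\ge0$. The lattice is bipartite, so minimizing over product states means minimizing the energy of one bond. For nonnegative unit vectors $\xi,\xi'$ on its two ends, this energy is
$$\mathfrak e=\sum_{s,s'}E_{ss'}\xi_s^2\xi_{s'}'^2-\sum_{s\ne s'}t_{ss'}x_sx_{s'},\qquad x_s=\xi_s\xi'_s .$$
A SS has $\xi\neq\xi'$ and $x\ne0$.

**Proposition 1.** If a SS minimizes $\mathfrak e$, then so do a uniform state and a perfect checkerboard of two basis states.

*Proof.* Put $A_{ss'}=E_{ss'}-\min\mathfrak e\ge0$ and $t_{ss}=0$. Then
$$\mathfrak e-\min\mathfrak e=\sum_{s,s'}(A_{ss'}-t_{ss'})x_sx_{s'}+\sum_{s<s'}A_{ss'}(\xi_s\xi'_{s'}-\xi_{s'}\xi'_s)^2 .$$
The first sum is nonnegative, since it is a positive multiple of the excess energy of the uniform state proportional to $(\sqrt{x_s})$. At a minimizer both sums vanish, so this uniform state is a minimizer. Since $\xi\ne\xi'$, some $A_{ss'}$ with $s\neq s'$ vanishes. ∎

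A common shift of the $E_{ss}$ moves all uniform states and no perfect checkerboard. The coincidence therefore holds on no open set of couplings. This extends a known fact for one component [11], and it motivates a repulsion of longer range.

### B. The extended t-J model

Let $\Lambda=\{1,\dots,L\}^3$. Outside $\Lambda$ we fix $a$ atoms on even sites and $b$ atoms on odd sites. They couple to $\Lambda$ only through $J_z$. With $h_x=1-n_{ax}-n_{bx}$, the Hamiltonian is
$$\begin{aligned}H={}&-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+b_x^\dagger b_y+\text{h.c.})+J_z\sum_{\langle xy\rangle}S^z_xS^z_y-J_\perp\sum_{\langle xy\rangle}(S^1_xS^1_y+S^2_xS^2_y)\\&+\frac12\sum_{x\ne y}V(x-y)h_xh_y-\mu\sum_xh_x .\end{aligned}\tag{2.1}$$
We set $J_z=2$ and use the sup norm for distances. The potential $V$ is symmetric and infinite for $|x|\le30$, which restricts the Hilbert space. The NN attraction of Ref. [2] is included, because it then only shifts $J_z$ and $\mu$.

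All off-diagonal matrix elements in the occupation basis are nonpositive. The ground space is therefore spanned by nonnegative vectors.

**Theorem 2.** There are positive constants $\alpha,N,R,t_0,c_0,L_0$ with the following property. Let $0<t\le t_0$ and $\varepsilon=t^6/R^2$, and let $e_0(t)$ be the one-hole energy defined in Sec. III. Suppose that
$$0\le J_\perp\le t^7,\qquad \alpha\varepsilon\le\mu-3-e_0\le2\alpha\varepsilon .$$
Suppose that $V(x)=0$ for $|x|>R$, and that for $30<|x|\le R$
$$\varepsilon/N\le V(x)\le2\varepsilon/N\quad(x\text{ even}),\qquad 0\le V(x)\le\varepsilon/N^2\quad(x\text{ odd}).$$
Then for $L\ge L_0$ every normalized nonnegative ground state $\psi$ satisfies
$$\frac1{L^3}\sum_x(-1)^x\langle S_x^z\rangle\ge0.49,\qquad\frac1{L^6}\sum_{x,y}\langle a_x^\dagger a_y\rangle\ge c_0,\qquad\frac1{L^6}\sum_{x,y}\langle b_x^\dagger b_y\rangle\ge c_0 .$$

The opposite boundary condition gives the opposite checkerboard, so translation symmetry is spontaneously broken.

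Put $\sigma_x=2(-1)^xS_x^z\in\{1,-1,0\}$, and call a bond *wrong* if $\sigma_x\sigma_y=-1$. Up to a constant,
$$H=U-\sum_et_e\,e,\qquad U=n_w-m\sum_xh_x+\tfrac12\sum Vh_xh_y,\qquad m=\mu-3,$$
where $n_w$ counts wrong bonds. A *move* $e:\sigma\mapsto\sigma^e$ is one of two kinds:

- A hop, with $t_e=t$, interchanges a hole with an atom and reverses the sign of that atom.
- An exchange, with $t_e=J_\perp/2$, reverses two equal neighboring signs.

The parameters of the proof are fixed in the order
$$\alpha,\ \tau,\ D,\ K,\ \delta,\ N,\ \eta,\ \eta',\ K_1,\ R,\ t,$$
with $K\le N$ and $R\ge N^2$. Constants $C,c$ may depend on $\alpha$ and $D$, and in Sec. VI also on $\tau$ and $K$. Other dependence is displayed. We write $\theta=t^6$, and $o(1)$ refers to $t\to0$.

## III. A single hole in the AF crystal

Let $[x]$ be the *bare* state on $\mathbb Z^3$, with a hole at $x$ and $\sigma=1$ elsewhere. The *level* $\ell(\zeta)$ of a one-hole configuration is the least number of hops that lead to a bare state. Let $\mathcal P$ be the set of states of level at most 4.

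The *center* $c(\zeta)$ is the position of a nearest bare state, with ties broken lexicographically. Each hop changes the number of minus signs by one. Hence it changes the level by one and preserves the parity of the center, which we call the *type*.

Distinct bare states are at least six hops apart. Indeed, the first hop leaves a minus sign at $x$. Without backtracking, the hole needs four hops to return and remove it, and at least one more to end elsewhere. The total must be even. Going one and a half times around a plaquette joins $[x]$ to $[x+d]$ in exactly six hops, for every face diagonal $d$ [7]. It follows that a hop which changes the center, called a *center jump*, joins levels 2 and 3 or levels 3 and 4. Its length is at most 8.

Let $h=n_w-t\cdot(\text{hops})$ on $\ell^2(\mathcal P)$. Its Bloch matrices are finite. At $t=0$ each has a simple eigenvalue 0, and all other eigenvalues are at least 1. For small $t$, the lowest eigenvalue and its eigenvector are given by the convergent series
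$$e(k)=-\sum_{\pi:[0]\to[x]}e^{ikx}W_\pi,\qquad\varphi_k(\zeta)=\sum_{\pi:[x]\to\zeta}e^{ikx}W_\pi\quad(\zeta\text{ not bare}),$$
with $\varphi_k([x])=e^{ikx}$. The paths have no bare intermediate state. The weight $W_\pi$ has a factor $t$ for each hop and a factor $(n_w-e(k))^{-1}$ for each visit to a non-bare state.

Put $e_0=e(0)$ and $\varphi=\varphi_0$. All weights are positive, so
$$\varphi(\zeta)\asymp t^{\ell(\zeta)},\qquad e(k)-e_0=\theta\Big(\sum_dw_d(1-\cos k\cdot d)+O(t)\Big).\tag{3.1}$$
The $w_d\ge0$ have finite range and cubic symmetry. They are supported on even vectors and are positive on the face diagonals.

The *free chain* on $\mathcal P$ has rates $t\varphi(\zeta')/\varphi(\zeta)$. From now on time is measured in units of $1/\varepsilon$.

**Lemma 3.** Let $\mathsf p_s(\zeta,\zeta')=e^{-s(h-e_0)/\varepsilon}(\zeta,\zeta')/\varphi(\zeta)\varphi(\zeta')$.

(a) Let $t\to0$ and then $R\to\infty$. For states of equal type, $R^3\mathsf p_s(\zeta,\zeta')-g_s\big((c(\zeta)-c(\zeta'))/R\big)\to0$, where $g_s$ is twice a nondegenerate Gaussian density. This is uniform in $\zeta,\zeta'$ and in $s$ in compact subsets of $(0,\infty)$.

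(b) From any initial state, the free chain makes on average at most $C(sR^2+1)$ center jumps in time $s$. Its center moves by $rR$ during this time with probability at most $C(s+R^{-2})/r^2$.

*Proof.* (a) The higher bands contribute $O(t^{-8}e^{-s/2\varepsilon})$. The ratio $\varphi_k(\zeta)/\varphi(\zeta)$ tends to a convex combination of the $e^{ikx}$ with $[x]$ nearest to $\zeta$. By (3.1), $\mathsf p_s$ tends to the corresponding average of kernels of the walk with rates $w_d$ at time $sR^2$. Now apply the local central limit theorem.

(b) In the original time unit, rates that lower the level are of order 1, and rates that raise it are of order $t^2$. Excursions from a bare state that reach level 3 therefore start at rate $O(\theta)$. Their number of steps has an exponential tail. Only they, and the initial relaxation, move the center. The displacements between successive bare states are independent and symmetric, so Kolmogorov's inequality applies. ∎

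We also need the quadratic form
$$\mathcal E(f)=\langle f,(h-e_0)f\rangle=\sum_{\{\zeta,\zeta'\}}t\varphi(\zeta)\varphi(\zeta')\Big(\frac f\varphi(\zeta)-\frac f\varphi(\zeta')\Big)^2 .$$
Let $\mathcal E_x$ be the part of this sum with centers within distance 20 of $x$. An edge between levels $j-1$ and $j$ has weight of order $t^{2j}$. Apply Cauchy-Schwarz along a shortest path from $\zeta$ to $[x]$, where $x=c(\zeta)$, and along Trugman's path. This gives
$$f(\zeta)^2\le Ct^{2\ell(\zeta)}f([x])^2+C\mathcal E_x,\qquad\theta\big(f([x])-f([x+d])\big)^2\le C\mathcal E_x .\tag{3.2}$$
For a center jump with $\ell(\zeta)<\ell(\zeta')$, use $2t|ff'|\le t^2f^2+f'^2$ to obtain
$$t|f(\zeta)f(\zeta')|\le C\theta\big(f([x])^2+f([x'])^2\big)+C\mathcal E_x .\tag{3.3}$$

Each sublattice is a copy of $\mathbb Z^3$ generated by face diagonals. Hardy's inequality there, applied with a cutoff, gives for a cube $G$ of side $O(R)$ and any $y$
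$$\sum_{c(\zeta)\in G}\frac{\theta f(\zeta)^2}{1+|c(\zeta)-y|^2}+\sum_{\text{center jumps in }G}\frac{t|f(\zeta)f(\zeta')|}{1+|c(\zeta)-y|^2}\le C\big(\mathcal E_{G'}(f)+\varepsilon\|f\|^2_{G'}\big).\tag{3.4}$$
On the right, both terms are restricted to the cube $G'$ obtained by enlarging $G$ by $R$.

## IV. Crystal and holes in the grand-canonical ensemble

Let $E$ be the ground-state energy. For a normalized $\Psi\ge0$ write $\Delta=\langle\Psi,(H-E)\Psi\rangle$. All our trial states come from one observation.

**Lemma 4.** Let $\pi$ map a finite set $\mathcal X$ to configurations, and let $\hat\Psi\ge0$ on $\mathcal X$. For each move $e$, let $\hat e$ be an involution of a subset of $\mathcal X$ with $\pi(\hat e\xi)=\pi(\xi)^e$. Then
$$E\|\hat\Psi\|^2\le\sum_\xi\hat\Psi(\xi)^2U(\pi\xi)-\sum_e\sum_{\xi\in\operatorname{dom}\hat e}t_e\hat\Psi(\xi)\hat\Psi(\hat e\xi).$$

*Proof.* Use the trial vector $\tilde\Psi(\sigma)^2=\sum_{\pi\xi=\sigma}\hat\Psi(\xi)^2$. The map $\hat e$ injects part of the fiber over $\sigma$ into the fiber over $\sigma^e$. Apply Cauchy-Schwarz on these fibers. ∎

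### A. Checkerboard order

Let $\ell_x(\sigma)$ be the least number of hops that remove all wrong bonds from the ball $B(x,10)$, capped at 5. In this definition we ignore the hard core and the boundary of $\Lambda$. Put $I_x=1\{\ell_x\ge4\}$.

A hole at $y$ is *regular* if $\sigma$ agrees on $B(y,10)$, up to an overall sign, with a state of $\mathcal P$ whose hole is at $y$. A regular hole has a center. We *erase* it by filling this ball with the background sign. Where $\ell_x\le4$ throughout, all holes are regular and every wrong bond belongs to one of them.

A move is *exceptional* if it is an exchange, or a hop that changes the regularity of a hole, or a hop that changes some $\ell_x$ between 4 and 5. For an exceptional hop, some nearby $x$ has $I_x=1$ both before and after the hop. Indeed, a hole loses regularity either by passing from level 4 to 5, or because its ball meets a wrong bond that no four hops can reach.

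**Lemma 5.** In $\psi$, the probability of $\sigma_x=-1$ is $o(1)$, uniformly in $x$ and $L$. For every $\Psi$ and every function $0\le p\le1$,
$$\sum_xp(x)\langle I_x\rangle_\Psi\le C\Big(\Delta+t^8\sum_xp(x)\Big).\tag{4.1}$$

*Proof.* Let $\Phi\ge0$ be a normalized ground state of $H'=H-c'\sum p(x)I_x$, where $c'$ is a small constant. Let $P=\Phi^2$. We consider two kinds of event $A$, each attached to a set of bonds $X$:

- $A=\{\ell_x\ge k\}$ with $1\le k\le4$, and $X$ is the set of bonds of $B(x,10)$.
- $X$ is arbitrary, and $A$ says that all its bonds are wrong.

Link wrong bonds at distance at most 3, and let $\Omega(\sigma)$ be the union of the clusters that meet $X$. On $A$ we have $|\Omega|\ge c|X|$.

Holes are isolated. So every cycle avoiding them is a sum, modulo 2, of cycles that avoid them and lie in $3\times3\times3$ cubes. Each such small cycle has an even number of wrong bonds, all in one cluster. Thus $\Omega$ is the boundary of a set of atoms in $\Lambda$. Let $\pi$ reverse their signs. This removes $\Omega$, changes no other bond, and changes $I_y$ only near $\Omega$. For small $c'$ it lowers the diagonal part of $H'$ by at least $|\Omega|/2$.

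A move farther than 20 from $X\cup\Omega$ preserves $A$ and $\Omega$, and commutes with $\pi$. Call the other moves near. Apply Lemma 4 to $H'$ and $1_A\Phi$, and subtract the eigenvalue equation:
$$\tfrac12\sum_{\sigma\in A}|\Omega|\,\Phi(\sigma)^2\le\sum_{\sigma\in A}\sum_{e\text{ near}}t_e\Phi(\sigma)\Phi(\sigma^e).$$
If $\sigma^e\in A$, then $e$ is near for $\sigma^e$ too. These terms total at most $Ct\sum_A|\Omega|\Phi^2$ and are absorbed on the left. Only $C|X|$ moves can leave $A$. Cauchy-Schwarz gives
$$P(A)^{1/2}\le C\max_e\,t_e\,P(\sigma\notin A,\ \sigma^e\in A)^{1/2}.$$

For the first kind of event this reads $P(\ell_x\ge k)^{1/2}\le CtP(\ell_x\ge k-1)^{1/2}+CJ_\perp$. Hence $\langle I_x\rangle_\Phi\le Ct^8$, and $H'\ge E-Ct^8\sum p$. This is (4.1).

For the second kind take $p=0$ and $\Phi=\psi$. A move affects at most 12 bonds, so iteration gives $P(A)\le(Ct)^{|X|/6}$. A site with $\sigma_x=-1$ is enclosed by a cluster of some size $s$ within distance $Cs$. There are at most $C^s$ such sets, and the sum over $s$ is $o(1)$. ∎

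The density of holes is at most about $31^{-3}$. The first inequality of Theorem 2 follows.

### B. Removing holes

Divide space into *blocks* $Q_v=8Rv+[-4R,4R)^3$. Let $U_v$ and $U_v^+$ be the cubes about $8Rv$ of radii $DR$ and $(D+4)R$. In Secs. IV and V, $S$ is a set of blocks whose cubes $U_v^+$ are disjoint and lie in $\Lambda$. Put
$$p(x)=\tfrac12\max_{v\in S}e^{-|x-8Rv|/R}.$$
Then $\sum_xp(x)\le CR^3|S|$. By (4.1), exceptional moves satisfy
$$\sum_{\sigma}\sum_{e\text{ exceptional}}p(e)\,t_e\Psi(\sigma)\Psi(\sigma^e)\le o(1)\,(\Delta+\varepsilon|S|),\tag{4.2}$$
where $p(e)$ is the value of $p$ at the bond of $e$.

Write a configuration with a marked regular hole as $\sigma^\circ\oplus\zeta$, where $\sigma^\circ$ has that hole erased. Put
$$f_{\sigma^\circ}(\zeta)=\sqrt{p(c(\zeta))}\;\Psi(\sigma^\circ\oplus\zeta),$$
extended by zero when $\zeta$ cannot be inserted. Define
$$\mathcal K=\sum_{\sigma^\circ}\mathcal E(f_{\sigma^\circ}),\qquad Y_1=\sum_{i\text{ regular}}p(c_i),\qquad Y_2=\frac1N\sum_up_um_u^2 .$$
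Here $u$ runs over a partition into cubes of side $R$, $m_u$ counts the regular holes in $u$, and $p_u$ is the maximum of $p$ on $u$. For every $s>0$,
$$Y_1\le sY_2+CN|S|/s.\tag{4.3}$$
Let $F$ be the sum of $t\sqrt{p(c)p(c')}\,\Psi(\sigma)\Psi(\sigma^e)$ over all center jumps $c\to c'$. By (3.3),
$$F\le C(\theta\langle Y_1\rangle+\mathcal K).\tag{4.4}$$

**Lemma 6.** With $\Theta=\Delta+\varepsilon N|S|$,
$$\mathcal K+\varepsilon\langle Y_1\rangle+\varepsilon\langle Y_2\rangle+R^{-2}F\le C\Theta .$$

*Proof.* Erase each regular hole $i$ independently with probability $p_i=p(c_i)$. In Lemma 4, $\hat\Psi^2$ is the joint law of $\sigma$ and the erased set. We keep every move that does not affect an erased hole.

A hop of a regular hole that stays regular loses the fraction
$$1-\sqrt{(1-p)(1-p')}\le\sqrt{pp'}+(\sqrt p-\sqrt{p'})^2$$
of its amplitude. The last term vanishes except at center jumps, where it is at most $C\sqrt{pp'}/R^2$. An exceptional move loses a fraction at most $Cp(e)$. Other moves lose nothing.

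The diagonal energy falls by at least $\sum_ip_i(n_w(\zeta_i)-m)+\sum_{i<j}\max(p_i,p_j)V_{ij}$. Among the $m_u$ holes in one cube, at least $m_u^2/4-m_u/2$ pairs have even separation. Lemma 4 therefore gives
$$\Delta\ge\mathcal K+c\varepsilon\langle Y_2\rangle-C\varepsilon\langle Y_1\rangle-CR^{-2}F-o(1)(\Delta+\varepsilon|S|).$$
Now use (4.4) and (4.3), with $R$ large. ∎

### C. Adding holes

We use smoothed counts of regular holes, with weights that depend on the center and have Lipschitz constant $C/R$.

- The count $n_v$ has weight 1 up to radius $(D+2)R$ and weight 0 beyond $(D+3)R$.
- The count $n_v'$ includes only one fixed type. It has weight 1 up to radius $3R$ and weight 0 beyond $3.5R$.

Let $\gamma$ equal 1 on $[0,2]$ and 0 on $[3,\infty)$, and be linear in between. The function
$$g_v=\gamma(n_v'/N)\,\gamma(n_v/KN)\,1\{\ell_x\le4\text{ on }Q_v\}$$
detects a shortage of holes of that type.

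**Lemma 7.** If $\alpha$ is a sufficiently large absolute constant, then
$$\varepsilon\sum_{v\in S}\langle g_v^2\rangle\le C(\Delta+\varepsilon|S|/N).$$

*Proof.* Independently for each $v$, insert a hole of the chosen type with probability $g_v^2/2$. Its normalized wave function $f$ is proportional to $\varphi(\zeta)\chi(c(\zeta))$ times the indicator that $c(\zeta)$ is farther than 60 from all other centers. Here $\chi$ is a fixed Lipschitz bump rescaled to radius $R$ about $8Rv$.

At most $CKN$ centers are excluded. By (3.1),
$$\mathcal E(f)\le C\theta(R^{-2}+KN/R^3)\le C_1\varepsilon,$$
with $C_1$ absolute once $R$ is large.

If all holes were bare, the potential felt by the new hole would be at most $3N\cdot2\varepsilon/N+3KN\cdot\varepsilon/N^2\le9\varepsilon$. By (3.2) and Lemma 6, the correction from non-bare holes totals $o(1)\Theta$. With $\alpha=C_1+10$, each insertion therefore gains at least $\varepsilon$.

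It remains to bound the loss in the moves of the old holes. Drop the exceptional moves near the cubes $U_v^+$, using (4.2). The margin 60 ensures that no other move is blocked. Among those, only a center jump alters the insertion. It changes $g_v$ by at most $C/NR$, and it changes $f$ by at most $C/R^3$ in squared norm. The total loss is at most
$$C(N^{-2}R^{-2}+R^{-3})F\le CN^{-2}\Theta .$$
Lemma 4 completes the proof. ∎

## V. World lines of the holes

Give a history on the time interval $[-\tau,\tau]$ the weight
$$\psi(\sigma_{-\tau})\,\psi(\sigma_\tau)\prod_{\text{moves}}\frac{t_e}{\varepsilon}\,\exp\Big(-\frac1\varepsilon\int(U-E)\,ds\Big).$$
This is the law $\mathbb P$ of a stationary reversible Markov chain whose equal-time law is $\psi^2$.

Suppose we multiply the weight by symmetric factors for moves and by the exponential of a time integral. This replaces $H$ by some $\tilde H$. The Feynman-Kac formula bounds the expectation of the extra factor, over an interval $I$, by
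$$\exp\Big(\frac{|I|}\varepsilon\sup_{\Psi\ge0}\big[\langle H-\tilde H\rangle_\Psi-\Delta\big]\Big).\tag{5.1}$$

The *oscillation* of a hole in $U_v$ during $I$ is the largest length, over subintervals of $I$, of the sum of its center jumps that have an end in $U_v$. A block $v$ is *good* if the following three conditions hold.

- **(G1)** At all times, no exchange occurs in $U_v^+$, and $\ell_x\le4$ there.
- **(G2)** At times $\pm\tau$, the cube $U_v$ contains at most $2KN$ centers, any two at least $\eta R$ apart. At time $-\tau$, the block $Q_v$ contains at least $2N$ centers of each type.
- **(G3)** At most $N$ holes starting in $Q_v$ move as far as $R$. At most $KN$ holes have oscillation $R$ or more in $U_v$. None has oscillation $\eta R/4$ or more during the first or the last $\eta'$ units of time. At most $K_1R^2$ center jumps occur in $U_v$.

**Proposition 8.** There is an absolute $\tau>0$ with the following property. For each $D\geq60$ there is $K$ such that, given $\delta>0$, the later parameters can be chosen so that
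$$\mathbb P(\text{no block of }T\text{ is good})\le\delta^{|T|}$$
for every set $T$ of blocks with $U_v^+\subset\Lambda$. We may take $N$, $1/\eta'$, $K_1$ and $R$ as large as we wish, in this order.

*Proof.* There are finitely many ways to fail, and any set of blocks contains a fraction $c$ with disjoint cubes $U_v^+$. So it suffices to bound each way of failing, simultaneously on a set $S$, by an arbitrarily small number to the power $|S|$.

*Condition (G1).* If it fails, either an exceptional move occurs in or near $U_v^+$, or some $I_x$ there equals 1 at all times. Weight each such move by $e^\lambda$, and include the factor $\exp\big(\frac\lambda{2\tau}\int\sum I_x\,ds\big)$, with the sum over these cubes. By (4.1), (4.2) and (5.1), the probability is at most $e^{-(\lambda-o(1))|S|}$. Here $\lambda$ is arbitrary.

*Condition (G2).* Put $\eta_1=N^{-2}$ and $\eta=\eta_1e^{-1/\eta_1}$. Let $\phi(d)$ equal 1 for $d\le\eta R$ and 0 for $d\ge\eta_1R$, and be linear in $\log d$ in between. Let $\chi_v$ be a cutoff between the radii $DR$ and $(D+1)R$. If (G1) holds and (G2) fails, then one of the functions
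$$G_v=1-\gamma\Big(1+\frac{n_v}{KN}\Big),\qquad G_v=g_v^2,\qquad G_v=\gamma\Big(\frac{n_v}{KN}\Big)\max_{i\ne j}\chi_v(c_i)\chi_v(c_j)\phi(|c_i-c_j|)$$
equals 1 at time $-\tau$ or $\tau$.

Fix one kind and put $G=\sum_{v\in S}G_v$. For $0\le\lambda\le\lambda_0$ take $\Psi\propto e^{\lambda G/2}\psi$. The ground-state equation gives
$$\Delta=\sum_{\sigma,e}t_e\Psi(\sigma)\Psi(\sigma^e)\Big(\cosh\tfrac\lambda2\big(G(\sigma^e)-G(\sigma)\big)-1\Big).$$
Only exceptional moves and center jumps contribute. A center jump of hole $i$ changes $G_v$ by an amount whose square is at most
$$\frac C{N^2R^2}+C\eta_1^2\sum_j\frac1{|c_i-c_j|^2}.$$
The sum occurs only for the third kind, and it then has at most $4KN$ terms. Using (3.4), (4.2) and Lemma 6,
$$\Delta\le C_{\lambda_0}(N^{-2}+\eta_1^2KN)\,\Theta .$$
For large $N$ this implies $\Delta\le C_{\lambda_0}\varepsilon|S|/N$ and $\Theta\le2\varepsilon N|S|$.

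We can now bound $\langle G\rangle_\Psi$ for each kind:

- For the first, it is at most $C\langle Y_2\rangle/K^2N\le C|S|/K^2$, by Lemma 6.
- For the second, it is at most $C_{\lambda_0}|S|/N$, by Lemma 7.
- For the third, it is at most $C\eta_1^2KN\Theta/\varepsilon\le C|S|/N$, by (3.4).

So $\langle G\rangle_\Psi\le|S|/2$ when $K$ and then $N$ are large. This mean is the $\lambda$-derivative of $\log\langle e^{\lambda G}\rangle_\psi$. Integrating gives $\mathbb P(G=|S|)\le e^{-\lambda_0|S|/2}$, where $\lambda_0$ is arbitrary.

*Condition (G3).* Let $J$ count the center jumps in the cubes $U_v$ during an interval $I$. Fix $\lambda\ge1$, take $R$ large, and weight each such jump by $e^{\lambda^2/R^2}$. By (4.4), (4.3) with $s=c/\lambda^2$, and Lemma 6,
$$\langle H-\tilde H\rangle\le C\lambda^2R^{-2}F\le\Delta+C\lambda^4\varepsilon N|S| .$$
Thus
$$\mathbb E\,e^{\lambda^2J/R^2}\le e^{C\lambda^4|I|N|S|}.\tag{5.2}$$
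With $K_1$ large, this settles the number of jumps.

For the oscillations we use the forward-backward decomposition of Ref. [12]. Let $A_{iv}$ be the running sum of one coordinate of the jumps of hole $i$ in $U_v$, divided by $R$. Let $M_{iv}$ be $A_{iv}$ minus its compensator, and define $\hat M_{iv}$ in the same way for the reversed history. By reversibility the compensators cancel, so the increments of $A_{iv}$ are those of $(M_{iv}-\hat M_{iv})/2$. An oscillation of $rR$ therefore forces one of six martingales to reach $r/2$ in absolute value.

Stop each $M_{iv}$ when this happens. Distinct $M_{iv}$ have no common jumps. Multiply their exponential martingales with parameters $\pm\lambda$, and average over the signs:
$$\mathbb E\Big[\prod_{i,v}\cosh(\lambda M_{iv})\;e^{-C\lambda^2\bar J/R^2}\Big]\le1,$$
where $\bar J$ is the compensator of $J$. The exponential martingale of $J$ and Cauchy-Schwarz give $\mathbb Ee^{a\bar J}\le(\mathbb Ee^{4aJ})^{1/2}$ for small $a$.

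Let $o_v$ count the holes with oscillation at least $rR$ in $U_v$ during $I$. Hölder's inequality and (5.2) now yield, for $\lambda r\ge4$,
$$\mathbb E\exp\Big(c\lambda r\sum_{v\in S}o_v\Big)\le e^{C\lambda^4|I|N|S|}.\tag{5.3}$$

We apply (5.3) three times.

1. Take $D=6$, $r=1$ and $\lambda=4$. The constants are absolute, and $o_v\ge N$ costs $e^{-(c-C\tau)N}$ per block. This fixes a small $\tau$.
2. For the actual $D$, the event $o_v\ge KN$ costs $e^{-(cK-C\tau)N}$. This is small for large $K$ and $N$.
3. On the end intervals take $r=\eta/4$ and $\eta'=1/(\lambda^4N)$. The event $o_v\ge1$ costs $e^{C-c\lambda\eta}$, and $\lambda$ is arbitrary. ∎

## VI. Superfluid order

### A. Resampling the holes

Call a hole *movable* if, during $[-\tau,\tau]$:

- it stays regular, and no exchange meets its ball;
- its center stays within $DR/3$ of its starting point;
- it makes at most $K_1R^2$ center jumps;
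- its center oscillates by less than $\eta R/4$ on each of the two end intervals.

Erase all movable holes, and call the remaining history *frozen*. Let $\mathcal F$ record the frozen history and the pair of end states of each movable hole.

A movable hole is *eligible* for $v$ if its center starts in $Q_v$ and ends within $R$ of its start. A block is *usable* if three things hold:

- In the frozen history, $U_v$ contains no exchange, and its holes are regular and account for all its wrong bonds.
- (G2) holds, and there are at least $N$ eligible holes of each type.
- The frozen holes obey the last three bounds of (G3).

This property is determined by $\mathcal F$. Good blocks are usable, so Proposition 8 also holds for usable blocks.

The hard core keeps the ball of each hole away from the minus signs of every other regular hole. Changing a movable trajectory therefore does not change the status of another hole, and the weight of a history factorizes. Given $\mathcal F$, the movable trajectories $\xi_i$ have law proportional to
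$$\prod_i\mathsf b_i(d\xi_i)\,w_i(\xi_i)\prod_{i<j}w_{ij}(\xi_i,\xi_j).\tag{6.1}$$
Here $\mathsf b_i$ is the bridge of the free chain between the recorded end states. The pair factor $w_{ij}\in[0,1]$ is $\exp(-\varepsilon^{-1}\int V_{ij}\,ds)$, including the hard core. The factor $w_i\in[0,1]$ imposes movability and the interaction with the frozen history.

Consider an even hole $i$ that is eligible for a usable block $v$. A *slot* is an even site within $R$ of the center of a block. Let $\mathsf b_i^z$ be the bridge conditioned to equal $[z]$ at time 0. Average it over the slots $z$ of $v$, or of one neighboring block, and call the result $\bar{\mathsf b}_i$. By Lemma 3(a),
$$\mathsf b_i(\xi(0)=[z])=\frac{\mathsf p_\tau(\zeta^-,[z])\,\mathsf p_\tau([z],\zeta^+)}{\mathsf p_{2\tau}(\zeta^-,\zeta^+)}\ge cR^{-3}.$$
So $d\bar{\mathsf b}_i/d\mathsf b_i\le C_0$, where $C_0$ depends only on $\tau$. Three estimates hold under both $\mathsf b_i$ and $\bar{\mathsf b}_i$.

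*Movability.* Each half of the bridge has density, bounded in terms of $\tau$, with respect to the free chain started at its end state. By Lemma 3(b), the bounds on distance, jumps and oscillation in the definition of movability hold with probability at least $0.9$. For this we take $D$ large in terms of $\tau$ alone, then $\eta'\ll\eta^2$, then $K_1$ large. This fixes $D$.

*Collisions.* Fix the trajectory of another hole, frozen or movable. A movable trajectory of $i$ cannot violate the hard core with it during the end intervals. Their endpoints are $\eta R$ apart, and each moves less than $\eta R/4$.

In between, Lemma 3(a) and (3.1) show that the center of $i$ is at a given site with probability at most $C_{\eta'}R^{-3}$. It jumps to a given site at mean rate at most $C_{\eta'}R^{-1}$. The two centers can first come within distance 40 only at the start of this period or at a center jump of one of the two holes. The collision probability is thus at most $C_{\eta'}K_1/R$.

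*Tail of the potential.* Each pair contributes at most $4\tau/N$ to the exponent. At most $CKN$ holes can come within range of $i$, by (G2), (G3) and the confinement of movable holes.

Consequently, for large $R$, the product of all factors involving $i$ is at least a constant $c>0$ with probability at least $0.8$. This holds whatever the other movable trajectories are. Moreover, on movable trajectories the mean of $1-w_{ij}$ over $\xi_i$ is at most $C/N$, for every movable $\xi_j$.

### B. Two copies along a route

A *route* $\Gamma=(v_1,\dots,v_n)$, with $n\geq2$, is a self-avoiding NN path of usable blocks. In each $v_k$ choose an eligible even hole $i_k$, uniformly and independently. Let $\mathcal I$ be the set of chosen holes. Sample all other holes from their marginal under (6.1), and absorb their factors into the $w_i$.

Choose independent uniform slots $z_0$ in $v_1$ and $z_k$ in $v_k$ for $1\le k\le n$. We make two copies of the chosen trajectories:

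- In copy 1, hole $i_k$ follows $\mathsf b_{i_k}^{z_{k-1}}$.
- In copy 2, hole $i_k$ follows $\mathsf b_{i_k}^{z_k}$.

Finally, reweight by $W_{\mathcal I}(\text{copy 1})\,W_{\mathcal I}(\text{copy 2})/\tilde Z$. Here $W_{\mathcal I}$ is the product of the one-body and pair factors of $\mathcal I$, and $\tilde Z$ normalizes. At time 0 the copies agree, except that one has a hole at $z_0$ and the other has a hole at $z_n$.

Relative to (6.1), copy 1 has density
$$\mathcal D=Z_{\mathcal I}\,\rho/\tilde Z,$$
where
$$Z_{\mathcal I}=\int W_{\mathcal I}\,d\mathsf b,\qquad\rho=\prod_{i\in\mathcal I}\frac{d\bar{\mathsf b}_i}{d\mathsf b_i}\cdot\mathbb E\big[W_{\mathcal I}(\text{copy 2})\mid z_0,\dots,z_{n-1}\big].$$
The last expectation is taken before reweighting.

Chosen holes interact only if their blocks are within a distance $r_*=r_*(D)$. For two routes, let $\mathcal N$ count the blocks of either route that are within $r_*$ of the other.

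**Lemma 9.** Given $\mathcal F$ and two routes, averaging over independent choices of holes gives $\mathbb E[\mathcal D\mathcal D']\le e^{C\mathcal N/N}$. The same bound holds for copy 2.

*Proof.* Before reweighting, the variables
$$X_k=(z_k,\ \text{copy 2 of }i_k,\ \text{copy 1 of }i_{k+1})$$
are independent. At the two ends of the route, omit the missing entry.

Each $X_k$ has a one-body weight of mean at least some $c_1>0$. It takes part in a bounded number of pair factors, and each of these reduces that mean by at most $C/N$. The same is true of the trajectories in $Z_{\mathcal I}$. Integrating one variable with all the others fixed gives two rules for large $N$:

- Adding a variable, with all its factors, multiplies a partition function by at least $c_1/2$.
- Adding one pair factor multiplies it by at least $1-C/N$.

Let $\Sigma=\mathcal I\cap\mathcal I'$, $A=\mathcal I\setminus\Sigma$ and $A'=\mathcal I'\setminus\Sigma$. Condition on all holes outside $\mathcal I\cup\mathcal I'$. Let $W_A$ and $Z_A$ include only the factors of $A$ with itself, with these outside holes and with the frozen history.

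In the two-copy system of $\Gamma$, delete each $X_k$ whose copy-1 hole lies in $\Sigma$. Delete also all factors involving $A'$. This turns $\rho$ into a function $\hat\rho$ of the trajectories in $A$, and turns $\tilde Z$ into $\hat Z=\int W_A\hat\rho\,d\mathsf b$. All factors are at most 1, so the two rules give
$$Z_{\mathcal I}\le Z_A,\qquad\rho\le C_0^{|\Sigma|}\hat\rho,\qquad\tilde Z\ge(c_1/2)^{|\Sigma|}e^{-C\mathcal N/N}\hat Z .$$
The same bounds hold for $\Gamma'$. Since $W_{\mathcal I\cup\mathcal I'}\le W_AW_{A'}$, the remaining integral factorizes, and $\hat Z$ and $\hat Z'$ cancel:
$$\mathbb E[\mathcal D\mathcal D']\le C^{|\Sigma|}e^{C\mathcal N/N}\frac{Z_AZ_{A'}}{Z_{\mathcal I\cup\mathcal I'}}\le C'^{|\Sigma|}e^{C'\mathcal N/N}.$$
The last step uses the two rules again.

In each common block the routes choose the same hole with probability at most $1/N$, independently. Averaging over the choices proves the claim. Copy 2 is symmetric. ∎

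### C. Random routes

Fix distinct blocks $u,u'$ within distance $L/100$ of the center of $\Lambda$. Group the unusable blocks into clusters, using all 26 neighbors. For this purpose, blocks with $U_v^+\not\subset\Lambda$ count as usable.

Let $\mathcal G\in\mathcal F$ be the event that:

- no cluster contains or encloses $u$ or $u'$;
- no cluster has diameter above $L/100$ in lattice units;
- the background sign in $Q_u$ is $+1$.

Proposition 8 and Lemma 5 give $\mathbb P(\mathcal G)\ge1/2$ for small $\delta$ and large $L$.

**Lemma 10.** For small $\lambda$ and $\delta$, depending only on $D$, there is on $\mathcal G$ a random route from $u$ to $u'$ with the following property. Two routes that are independent given $\mathcal F$ satisfy $\mathbb E[1_{\mathcal G}e^{\lambda\mathcal N}]\le2$.

*Proof.* We first build a path that ignores $\mathcal F$. Parametrize the segment from $u$ to $u'$ by its longest coordinate $k\in[0,n]$. Add the transverse displacement
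$$y(k)=\sum_{j\ge0}\ \sum_{1\le q\le n2^{-j}-1}2^{3j/4}\,\omega_{jq}\,\big(1-|2^{-j}k-q|\big)_+ ,$$
where the $\omega_{jq}$ are independent and uniform in $[-1,1]^2$. This function vanishes at both ends, is uniformly Lipschitz, and is $O(n^{3/4})$. Round it to a NN path $\Gamma_0$.

For two independent paths put $\beta_l=e^{-c|y(l)-y'(l)|}$. Condition on all terms whose support starts before $k$. For $l\ge k$ let $s=\min(l-k,n-l)$. If $s\ge4$, some term with $s/4<2^j\le s/2$ is still unrevealed and has at least half its full amplitude at $l$. Hence the conditional mean of $\beta_l$ is at most $C(1+s)^{-3/2}$.

The sum of these means over $l\ge k$ is bounded uniformly in $k$ and $n$. Expanding powers gives $\mathbb E(\sum\beta_l)^q\le q!\,C^q$. By the Lipschitz bound,
$$\mathbb E\exp\Big(\lambda'\sum_{w\in\Gamma_0}e^{-\operatorname{dist}(w,\Gamma_0')}\Big)\le2\qquad\text{for small }\lambda'.\tag{6.2}$$

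We next avoid the clusters, using the following theorem [13]. If a finite subset of $\mathbb Z^3$ is 26-connected, then its 26-neighbors that can be joined to infinity by a NN path avoiding it form a NN-connected set. These neighbors of a cluster are usable. Whenever $\Gamma_0$ is about to enter a cluster, follow them to the last exit of $\Gamma_0$ from that cluster. Erasing loops gives the route. On $\mathcal G$ it stays far from the boundary of $\Lambda$.

Now link unusable blocks at distance at most $r_*+2$. Let $\mathcal C$ be the union of the resulting components that come within $r_*+2$ of both $\Gamma_0$ and $\Gamma_0'$. Every encounter of the routes lies near $\mathcal C$, or is an encounter of $\Gamma_0$ with $\Gamma_0'$. Thus
$$\mathcal N\le C|\mathcal C|+C\sum_{w\in\Gamma_0}e^{-\operatorname{dist}(w,\Gamma_0')}.$$

Sum Proposition 8 over families of disjoint linked sets $T$ that come near both paths:
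$$\mathbb E_{\mathcal F}\,e^{C\lambda|\mathcal C|}\le\exp\sum_T(\delta e^{C\lambda})^{|T|}\le\exp\Big(\delta'\sum_{w\in\Gamma_0}e^{-\operatorname{dist}(w,\Gamma_0')}\Big).$$
Here $\delta'\to0$ as $\delta\to0$. Indeed, there are at most $C^s$ such sets of size $s$ near $w$, and they require $s\ge c\operatorname{dist}(w,\Gamma_0')$. Now apply (6.2). ∎

### D. End of the proof of Theorem 2

Choose $\delta$ as in Lemma 10, and then $N$ so large that $C/N\le\lambda$ in Lemma 9. Average the two-copy law over the chosen holes, the route and $\mathcal F\in\mathcal G$. Each copy then has a density relative to $\mathbb P$ whose second moment is at most 2.

Let $q(\sigma,\sigma')$ be the resulting joint measure of the two configurations at time 0. Its mass is at least $1/2$. Its marginals are $d_1\psi^2$ and $d_2\psi^2$, where $\sum d_j^2\psi^2\le2$. In particular,
$$q(\sigma,\sigma')\le\sqrt{d_1(\sigma)d_2(\sigma')}\,\psi(\sigma)\psi(\sigma').$$
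Cauchy-Schwarz gives
$$\sum_{q(\sigma,\sigma')>0}\psi(\sigma)\psi(\sigma')\ \ge\ \frac{(\sum q)^2}{\sum q\sqrt{d_1d_2}}\ \ge\ \frac18 .$$

The two configurations differ only at the even sites $z_0\in Q_u$ and $z_n\in Q_{u'}$. In copy 2, the background sign makes the atom at $z_0$ an $a$ atom. Both copies have the same number of $a$ atoms, because they share their initial configuration. So in copy 1 the atom at $z_n$ is also an $a$ atom.

All matrix elements of $a_x^\dagger a_y$ are nonnegative, and therefore
$$\sum_{x\in Q_u,\ y\in Q_{u'}}\langle a_x^\dagger a_y\rangle\ge\frac18 .$$
There are at least $c(L/R)^6$ pairs $u,u'$, which proves condensation of $a$. Holes of odd type give condensation of $b$ in the same way. ∎

## VII. Conclusion

We have shown that the quantum bosonic t-J model, extended by a finite-range repulsion, has a supersolid ground state on an open set of couplings. The crystal is nearly perfect. Holes on its two sublattices make the $a$ and $b$ atoms condense, which realizes the vacancy mechanism of Ref. [1]. Pairing on NN bonds plays no role, since two holes are never adjacent.

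The constants in the proof are far from experimental values. We have not treated positive temperature. It also remains open whether the quantum model with only the NN interactions of Ref. [2] has a supersolid. By Proposition 1, such a ground-state phase would have to arise from fluctuations beyond product states.
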